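\documentclass[reqno, 11pt]{amsart}

\usepackage{amsfonts, amsthm, amsmath, amssymb}
\usepackage{hyperref}
\usepackage[margin=1in]{geometry}
\usepackage{enumerate}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{notation}{Notation}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\ii}{\mathrm{i}}

\title[The $k$-free autocorrelation via small curves]
{Asymptotics of the $k$-free autocorrelation via small curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

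\begin{document}

\begin{abstract}
We count pairs of $k$-free integers up to $x$ with error exponent $(3+2\sqrt3)/(6k)$. For consecutive square-free integers, and for square-free values of $n^2+1$, this lowers the exponent from $0.5778\ldots$ to $0.5386\ldots$.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

The diffraction measure of a point set is the Fourier transform of its autocorrelation, which is a limit over larger and larger finite patches. For the $k$-free integers this limit is well understood. Baake, Moody and Pleasants~\cite{BMP} showed that the diffraction measure $\nu_k$ is pure point, Baake and Coons~\cite{BC} found its scaling exponent at the origin, and Rome and Sofos~\cite{RS} proved an asymptotic power law there. How closely a patch of length $x$ follows the limit is a much older question. It asks for the size of
\[
R_k(x,h)=\sum_{n\leq x}\mu_k(n)\mu_k(n+h)-\eta_k(h)x,
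\qquad
\eta_k(h)=\prod_{\ell^k\nmid h}\Big(1-\frac{2}{\ell^k}\Big)\prod_{\ell^k\mid h}\Big(1-\frac1{\ell^k}\Big),
\]
where $\mu_k$ is the indicator function of the $k$-free integers and $\ell$ runs over the primes.

For fixed $h$, the bound $R_k(x,h)\ll x^{2/(k+1)+\epsilon}$ goes back to Carlitz~\cite{Car} and Mirsky~\cite{Mir}. Heath-Brown~\cite{HB84} introduced the square sieve to obtain the exponent $7/11$ for $k=2$, and general $k$ was treated by Brandes~\cite{Bra} and by Dietmann and Marmon~\cite{DM}. The best exponents that we know of are those of Reuss~\cite{Reu}, namely
\[
\frac{26+\sqrt{433}}{81}=0.5778\ldots\quad (k=2),
\qquad
\frac{169}{144k}=\frac{1.1736\ldots}{k}\quad (k\geq 3).
\]
We improve on these for every $k$. Let
\[
\omega_k=\frac{3+2\sqrt3}{6k}=\frac{1.0773\ldots}{k},
\qquad\text{so that}\qquad \omega_2=0.5386\ldots.
\]

\begin{theorem}\label{thm:main}
For all $k\geq2$, $\epsilon>0$ and all integers $h$ with $1\leq h\leq x$ we have
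\[
R_k(x,h)\ll h^{1/k}x^{\omega_k+\epsilon}.
\]
\end{theorem}

The natural barrier in this problem is the exponent $1/k$, which is what M\"obius inversion gives for the $k$-free integers alone (see the discussion in~\cite{Reu}). We do not reach it, but Theorem~\ref{thm:main} removes more than half of the remaining distance for every $k$.

The uniformity in $h$ gives a rate at which the diffraction of a finite patch converges. We regard the $1$-periodic measure $\nu_k$ as a measure on $\R/\Z$.

\begin{corollary}\label{cor:diff}
For all $k\geq 2$, $\epsilon>0$ and $f\in C^2(\R/\Z)$ we have
\[
\frac1x\int_0^1 f(\theta)\Big|\sum_{n\leq x}\mu_k(n)\exp(2\pi\ii n\theta)\Big|^2\,\mathrm d\theta
=\int_{\R/\Z}f\,\mathrm d\nu_k+O_f(x^{\omega_k-1+\epsilon}).
\]
\end{corollary}

The same argument applies to the square-free values of $n^2+1$. Here Estermann~\cite{Est} obtained the exponent $2/3$. Heath-Brown~\cite{HB12} lowered it to $7/12$ and sketched a refinement giving $(26+\sqrt{433})/81$.

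\begin{theorem}\label{thm:quad}
For all $k\geq2$ and $\epsilon>0$ we have
\[
\sum_{n\leq x}\mu_k(n^2+1)=x\prod_{\ell\equiv1\ (\mathrm{mod}\ 4)}\Big(1-\frac2{\ell^k}\Big)+O(x^{\omega_k+\epsilon}).
\]
\end{theorem}

\subsection{The small curves approach}
As in~\cite{DM,HB12,Reu}, we start from Heath-Brown's approximate determinant method~\cite{HB09}. A solution of $be^k-ad^k=h$ gives a rational point $(d/e,b/a)$ very close to a fixed curve. One cuts the range of $d/e$ into about $M$ intervals, so short that the solutions in each of them lie on an auxiliary curve. In~\cite{HB12,Reu} the number of points on such a curve is bounded by roughly the square root of the number of fractions $d/e$ in the interval. For $d\asymp D$ and $e\asymp E$ this leads to the total $(DEM)^{1/2}$. Our main point is that the auxiliary curves carry only $O(x^\epsilon)$ solutions each on average, so that the total is essentially $M$. There are three steps.

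\begin{enumerate}
\item (\textit{Constructing small curves}) We attach to every interval $I$ a norm $\|\cdot\|_I$ on bihomogeneous forms. An integral form of small norm vanishes at all solutions belonging to $I$. Lemma~\ref{lem:volume} shows that the unit ball is large. It improves on the determinant estimate of~\cite{HB12,Reu} because a form of degree $L$ in $(a,b)$ involves only $L$ powers of the distance to the fixed curve. Diao~\cite{Dia} recently used relations among Taylor coefficients for a similar purpose, for forms that are linear in $(d,e)$.
\item (\textit{Points on a small curve}) Lemma~\ref{lem:onecurve} shows that a curve $G$ of degree $N\geq 2k$ can contain many solutions in $I$ only if $\|G\|_I$ is very small. It combines a volume computation modulo $G$ with the $\ell$-adic determinant method of Heath-Brown~\cite{HB02}, which descends from Bombieri and Pila~\cite{BP}. The principle that the size of the defining polynomial enters such bounds is familiar from Ellenberg and Venkatesh~\cite{EV} and Walsh~\cite{Wal}.
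\item (\textit{Maximal intervals}) A curve that is very small on $I$ stays small on a much longer interval, and so contains all the solutions there. In \S\ref{s:maximal} we show that the length of this interval pays for the excess in the second step. This is in the spirit of Sprind\v{z}uk's essential and inessential domains~\cite{Spr}.
\end{enumerate}

Curves of degree less than $2k$ are handled directly in \S\ref{s:low}. Corollary~\ref{cor:diff} is proved in Section~\ref{s:diff} and Theorem~\ref{thm:quad} in Section~\ref{s:quad}.

\begin{notation}
Implied constants, including those in exponents $O(1)$, may depend on $k$ and $\epsilon$, and on nothing else unless a subscript says so. We may assume that $0<\epsilon<1$ and that $x$ is large in terms of $k$ and $\epsilon$. The letter $\ell$ denotes a prime, $\mu$ is the M\"obius function and $\ii=\sqrt{-1}$.

We write $\z=(d,e,a,b)$ and call $\z\in\Z^4$ \emph{primitive} if $\gcd(d,e)=\gcd(a,b)=1$. The space $V(p,q)$ consists of the real forms that are homogeneous of degree $p$ in $(d,e)$ and of degree $q$ in $(a,b)$. It is zero if $p<0$ or $q<0$. Volumes in it are normalised so that the integral forms have covolume $1$. A \emph{curve} is a non-constant form $G\in V(p,q)$ that is irreducible in $\Z[d,e,a,b]$. We call $(p,q)$ its bidegree and $N=p+kq$ its \emph{degree}. By B\'ezout's theorem in $\PP^1\times\PP^1$, if a rational form $P$ is not divisible by $G$, then the number of primitive common zeros of $P$ and $G$ is bounded in terms of the bidegrees.
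\end{notation}

\section{The proof of Theorem~\ref{thm:main}}

\subsection{Reduction to a Diophantine equation}\label{s:reduction}
We treat two equations at once, the second of which is needed only for Theorem~\ref{thm:quad}. Let $x\geq1$ and $D,E\geq1/2$, and put
\[
A=x/D^k,\qquad B=x/E^k.
\]

\emph{Case I.} Here $h$ is an integer with $1\leq h\leq x$ and $F=be^k-ad^k$. We let $\cS$ be the set of primitive $\z\in\N^4$ with
\[
F(\z)=h,\qquad D<d\leq2D,\qquad E<e\leq 2E,\qquad n:=ad^k\in(x,2x].
\]

\emph{Case II.} Here $h=1$, $D=E$ and $F=\operatorname{Im}\big((a+\ii b)(d+\ii e)^k\big)$. We let $\cS$ be the set of $\z\in\Z^4$ with
\[
F(\z)=1,\qquad |d|\leq e,\qquad D<e\leq 2D,\qquad n:=\operatorname{Re}\big((a+\ii b)(d+\ii e)^k\big)\in(x,2x].
\]
These points are automatically primitive.

In both cases $F$ is a curve of bidegree $(k,1)$, and the coordinates of the points of $\cS$ are $O(x)$. We assume throughout that $\cS$ is non-empty. Then $D^k,E^k\leq 3x$, so that
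\begin{equation}\label{eq:sizes}
A,B,D,E\geq 1/3,\qquad DE\ll x^{2/k}.
\end{equation}

\begin{proposition}\label{prop:count}
In both cases, if $8DE\geq x^{1/k}$ then $\#\cS\ll h^{1/k}x^{\omega_k+\epsilon}$.
\end{proposition}

We first show that this implies the main theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By M\"obius inversion,
\[
\sum_{n\leq x}\mu_k(n)\mu_k(n+h)=\sum_{d,e}\mu(d)\mu(e)\,\#\{n\leq x: d^k\mid n,\ e^k\mid n+h\}.
\]
The two congruences are incompatible unless $\gcd(d,e)^k\mid h$, in which case they define one class modulo $[d,e]^k$. There are $O(m^{\epsilon/2})$ pairs with least common multiple $[d,e]=m$. Hence the terms with $[d,e]\leq x^{1/k}$ contribute
\[
x\sum_{\gcd(d,e)^k\mid h}\frac{\mu(d)\mu(e)}{[d,e]^k}+O(x^{1/k+\epsilon})=\eta_k(h)x+O(x^{1/k+\epsilon}).
\]
The other terms are bounded by the number of $\z\in\N^4$ with $be^k-ad^k=h$, $ad^k\leq x$ and $[d,e]^k>x$. Put $g=\gcd(d,e)$ and $g'=\gcd(a,b)$. Since $g^kg'\mid h$, there are $O(x^\epsilon)$ choices for $(g,g')$. Dividing $(d,e)$ by $g$ and $(a,b)$ by $g'$ leaves a primitive solution of
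\[
be^k-ad^k=h':=h/(g^kg'),\qquad ad^k\leq x,\qquad ad^k<(de)^k.
\]
The pair $(d,e)$ determines $ad^k$ modulo $(de)^k$, and so determines the solution. The solutions with $ad^k\leq 2h'$ have $d^k,e^k\leq 3h$, so they number $O(h^{2/k})=O(h^{1/k}x^{1/k})$. The rest lie in $O((\log x)^3)$ sets as in Case~I, with parameters $x',h',D,E$ satisfying $h'\leq x'\leq x$ and $(4DE)^k>x'$. We apply Proposition~\ref{prop:count} to each of these and rename $\epsilon$.
\end{proof}

\subsection{Curves of low degree}\label{s:low}
From now on
\[
M=h^{1/k}x^{\omega_k+\epsilon}.
\]
The following result is proved in \S\S\ref{s:small}--\ref{s:maximal}.

\begin{proposition}\label{prop:cover}
There are $O(M)$ curves, each of degree less than $2k$ and with coefficients at most $x^{O(1)}$ in modulus, which together contain all but $O(Mx^{2\epsilon})$ points of $\cS$.
\end{proposition}

To count the points on these curves we use a standard bound for Thue equations.

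\begin{lemma}\label{lem:thue}
Let $\Phi\in\Z[d,e]$ be a form of degree $O(1)$ that is not a constant multiple of a power of a linear form, and let $m\neq0$. If $m$ and the coefficients of $\Phi$ are at most $x^{O(1)}$ in modulus, then $\Phi(d,e)=m$ has $O(x^\epsilon)$ solutions in coprime integers $d,e\ll x$.
\end{lemma}

\begin{proof}
Suppose that $\Phi$ has two non-proportional irreducible factors $\Phi_1,\Phi_2\in\Z[d,e]$, of degrees $r_1,r_2$. Their values $m_1,m_2$ divide $m$, and $(d,e)$ is a zero of the non-zero form $m_2^{r_1}\Phi_1^{r_2}-m_1^{r_2}\Phi_2^{r_1}$. The divisor bound gives the result.

Otherwise we may assume that $\Phi$ is irreducible, of degree $r\geq2$. For $r\geq3$, Bombieri and Schmidt~\cite{BS} proved that there are $O(r^{1+t})$ coprime solutions, where $t$ is the number of distinct prime factors of $m$ and the implied constant is absolute. For $r=2$, completing the square turns the solutions into integers of a quadratic field with a given norm and with both conjugates at most $x^{O(1)}$. There are $O(x^{\epsilon/2})$ ideals of that norm, and each has $O(\log x)$ such generators.
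\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:count}]
Let $G$ be one of the curves in Proposition~\ref{prop:cover}. Its bidegree has $q=0$, or else $q=1$ and $p\leq k-1$.

If $q=0$ then $G=0$ allows $O(1)$ pairs $(d,e)$. Each pair determines $n$ modulo $(de)^k$ in Case~I and modulo $(d^2+e^2)^k$ in Case~II. These moduli are $\gg x$, so $G$ contains $O(1)$ points of $\cS$.

If $q=1$, write $G=aQ(d,e)-bP(d,e)$, where $P,Q$ are coprime integral forms of degree $p$. At a primitive zero of $G$ we have $(P,Q)=g\cdot(a,b)$ for an integer $g\neq0$. This integer divides the resultant of $P$ and $Q$ if $p\geq1$, and is $\pm1$ if $p=0$. So there are $O(x^\epsilon)$ choices for $g$. At a point of $\cS$ we have
\[
\Phi(d,e):=F\big(d,e,P(d,e),Q(d,e)\big)=gh.
\]
By Lemma~\ref{lem:thue}, the curve $G$ contains $O(x^{2\epsilon})$ points of $\cS$ unless $\Phi=c\Lambda^{p+k}$ for a constant $c$ and a rational linear form $\Lambda$.

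It remains to bound the total number of points on curves of this last kind. (For $k=2$ they give the lines that appear in~\cite[\S7]{HB12}.) We have $\Phi=U\xi^k+U'\xi'^k$, where
\[
(\xi,\xi',U,U')=(d,\,e,\,-P,\,Q)\qquad\text{or}\qquad
\Big(d+\ii e,\ d-\ii e,\ \frac{P+\ii Q}{2\ii},\ -\frac{P-\ii Q}{2\ii}\Big)
\]
in Cases~I and~II respectively. At a point of $\cS$ on $G$ the ratio $U\xi^k/\Phi$ equals $-n/h$ or $(n+\ii)/(2\ii)$. It is neither $0$ nor $1$, so $U$ and $U'$ are both non-zero. Write $\Lambda=c_1\xi+c_2\xi'$ and expand $\Phi$ in the monomials $\xi^j\xi'^{p+k-j}$. Those from $U\xi^k$ have $j\geq k$, and those from $U'\xi'^k$ have $j\leq p<k$. It follows that $c_1c_2\neq0$. Hence every monomial occurs, which forces $p=k-1$, and
\[
\frac{U\xi^k}{\Phi}=\Psi(t),\qquad\text{where}\quad t=\frac{c_1\xi}{\Lambda},\quad
\Psi(t)=\sum_{j=k}^{2k-1}\binom{2k-1}{j}t^j(1-t)^{2k-1-j}.
\]
The polynomial $\Psi\in\Z[t]$ does not depend on $G$. It has degree exactly $2k-1$, since $\Psi'(t)=k\binom{2k-1}{k}t^{k-1}(1-t)^{k-1}$. Let $c_0$ be its leading coefficient.

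In Case~I we have $n=-h\Psi(t)$ with $t=u/w$ rational and in lowest terms. The integer $w^{2k-1}\Psi(t)$ is congruent to $c_0u^{2k-1}$ modulo $w$, so its common factor with $w^{2k-1}$ divides $c_0^{2k-1}$. Thus $w^{2k-1}\mid c_0^{2k-1}h$. This leaves $O(x^\epsilon)$ values of $w$, each $O(h^{1/(2k-1)})$. Since $t\ll(x/h)^{1/(2k-1)}$, we have $u\ll x^{1/(2k-1)}$.

In Case~II we have $n+\ii=2\ii\Psi(t)$ with $t\in\Q(\ii)$, so $2c_0t\in\Z[\ii]$. Also $t\ll x^{1/(2k-1)}$, and $\operatorname{Re}t=1/2$ because $c_2=\overline{c_1}$.

In both cases there are $O(x^{1/(2k-1)+\epsilon})$ possible values of $n$, and each comes from $O(x^\epsilon)$ points of $\cS$ by the divisor bound. As $1/(2k-1)<\omega_k$, we conclude that $\#\cS\ll Mx^{2\epsilon}$, and we rename $\epsilon$.
\end{proof}

\subsection{Constructing small curves}\label{s:small}
Fix
\begin{equation}\label{eq:KL}
L=\lceil 3/\epsilon\rceil,\qquad K=k(L+1)-1.
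\end{equation}
Define $\phi_1,\phi_2\in\Z[s,v]$ by
\[
(\phi_1,\phi_2)=\big(1,s^k(1+v)\big)\ \text{ in Case I},\qquad
\phi_1+\ii\phi_2=(1+\ii v)(s-\ii)^k\ \text{ in Case II}.
\]
For $\z\in\cS$ put $s=dE/(eD)$ and $v=h/n$. Then $|s|\leq2$, $0\leq v\leq h/x$ and
\begin{equation}\label{eq:param}
\z=\big(\lambda Ds,\ \lambda E,\ \lambda'A\phi_1(s,v),\ \lambda'B\phi_2(s,v)\big)\qquad\text{with } 0<\lambda,\lambda'\leq2.
\end{equation}
Indeed, $\lambda=e/E$, while $\lambda'=a/A$ in Case~I and $\lambda'=n/(Ae^k(s^2+1)^k)$ in Case~II. For a closed interval $I\subset[-2,2]$ let $\cS(I)$ be the set of $\z\in\cS$ with $s\in I$.

For $P\in V(p,q)$ we put $\widetilde P(\z)=P(Dd,Ee,Aa,Bb)$ and
\[
P^\flat(s,v)=\widetilde P\big(s,1,\phi_1(s,v),\phi_2(s,v)\big),\qquad
\|P\|_I=\max_{s\in I,\ 0\leq v\leq h/x}|P^\flat(s,v)|.
\]
The polynomial $P^\flat$ has degree at most $p+kq$ in $s$ and at most $q$ in $v$. For $s\neq0$ the ratio $\phi_2/\phi_1$ is a non-constant function of $v$. Hence the linear map $\widetilde P\mapsto P^\flat$, which does not depend on $x,D,E$, is injective, and $\|\cdot\|_I$ is a norm on $V(p,q)$.

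\begin{lemma}\label{lem:norm}
Let $P,Q$ be forms of bidegree at most $(K,L)$.
\begin{enumerate}[(i)]
\item If $\z\in\cS(I)$ then $|P(\z)|\leq 2^{K+L}\|P\|_I$.
\item We have $\|PQ\|_I\asymp\|P\|_I\|Q\|_I$.
\item If $I$ is one half of an interval $J\subset[-2,2]$ then $\|P\|_J\ll\|P\|_I$.
\item If $|I|\geq 1/(2M)$ and $\|P\|_I\leq1$, then the coefficients of $P$ are at most $x^{O(1)}$ in modulus.
\item If $P$ is a curve then $\|P\|_{[-2,2]}\gg1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from~\eqref{eq:param}. For (ii) and (iii), map $I\times[0,h/x]$ affinely onto the unit square and use compactness in the space of polynomials of bounded degree. The same rescaling shows in (iv) that the coefficients of $P^\flat$ are at most $x^{O(1)}$. This passes to $\widetilde P$ by injectivity, and to $P$ by~\eqref{eq:sizes}.

For (v), note that $F^\flat$ equals $xvs^k$ or $xv(s^2+1)^k$. Hence $\|F\|_{[-2,2]}\geq h$, and $v=0$ parametrises infinitely many points of $F=0$. If $P\neq\pm F$, it follows that $P^\flat(s,0)$ is not identically zero. In Case~II this polynomial lies in $D^pA^q\Z[s]$. In Case~I the monomial $d^ie^{p-i}a^{q-j}b^j$ contributes $D^iE^{p-i}A^{q-j}B^js^{i+kj}$, and its coefficient depends only on $i+kj$, because $B/A=(D/E)^k$. In both cases~\eqref{eq:sizes} shows that every non-zero coefficient of $P^\flat(s,0)$ is $\gg1$ in modulus.
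\end{proof}

\begin{lemma}\label{lem:volume}
Let $r=\dim V(K,L)=k(L+1)^2$. If $|I|\leq1/M$, then the unit ball of $\|\cdot\|_I$ in $V(K,L)$ has volume $\gg x^r$.
\end{lemma}

\begin{proof}
By~\eqref{eq:sizes} and~\eqref{eq:KL}, the map $P\mapsto\widetilde P$ multiplies volumes by
\[
\big((DE)^{K/2}(AB)^{L/2}\big)^r=\big(x^L(DE)^{(k-1)/2}\big)^r\ll x^{(L+1)r}.
\]
It therefore suffices to show that the image of the unit ball has volume $\gg x^{(L+2)r}$.

Write $M=x^\sigma$, $x/h=x^\kappa$ and $\alpha=k\omega_k$. Then
\begin{equation}\label{eq:alpha}
0\leq\kappa\leq1,\qquad k\sigma\geq\alpha,\qquad k\sigma+\kappa=1+\alpha+k\epsilon,\qquad \frac1{12\alpha}=\alpha-1.
\end{equation}
Fix $s_0\in I$. For $i\geq0$ and $0\leq j\leq L$, the coefficient of $(s-s_0)^iv^j$ in $P^\flat$ is a linear functional of $\widetilde P$ of norm $O(1)$. No powers $v^j$ with $j>L$ occur. Give this functional the weight $i\sigma+j\kappa$, and list the functionals so that their weights are $w_1\leq w_2\leq\cdots$.

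There is a basis $\widetilde P_1,\dots,\widetilde P_r$, orthonormal with respect to the coefficients, such that $\widetilde P_m$ is annihilated by the first $m-1$ functionals: choose $\widetilde P_r$ first, then $\widetilde P_{r-1}$, and so on. We have $\|P_m\|_I\ll x^{-w_m}$. Hence the image of the unit ball contains a box of volume $\gg x^{w_1+\dots+w_r}$.

Suppose that $y_j=K+1+\delta_j$ of the first $r$ functionals have second index $j$, so that $\sum_j\delta_j=0$. Then
\begin{align*}
\sum_{m=1}^r w_m&\geq\sum_{j=0}^L\Big(\sigma\frac{y_j(y_j-1)}2+\kappa jy_j\Big)
=r\,\frac{\sigma K+\kappa L}{2}+\sum_{j=0}^L\Big(\frac{\sigma\delta_j^2}{2}+\kappa\Big(j-\frac L2\Big)\delta_j\Big)\\
&\geq r\,\frac{\sigma K+\kappa L}{2}-\frac{\kappa^2}{2\sigma}\cdot\frac{L(L+1)(L+2)}{12}
\geq r\Big(\frac{L(k\sigma+\kappa)}{2}-\frac{L+1}{24k\sigma}\Big).
\end{align*}
By~\eqref{eq:alpha} the last bracket is at least
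\[
\frac{L(1+\alpha+k\epsilon)}2-\frac{(L+1)(\alpha-1)}2\geq L+\epsilon L-1\geq L+2.\qedhere
\]
\end{proof}

We say that a curve $G$ is \emph{small on $I$} if it has bidegree at most $(K,L)$ and $\|G\|_I<2^{-K-L}$. By Lemma~\ref{lem:norm}(i), such a curve contains every point of $\cS(I)$.

\begin{corollary}\label{cor:exists}
If $|I|\leq 1/M$ then some curve is small on $I$.
\end{corollary}

\begin{proof}
Lemma~\ref{lem:volume} and Minkowski's theorem give a non-zero integral form $P\in V(K,L)$ with $\|P\|_I\ll1/x$. It is a non-zero integer times a product of at most $K+L$ curves. By Lemma~\ref{lem:norm}(ii), one of these has norm $O(x^{-1/(K+L)})$.
\end{proof}

\subsection{Points on a small curve}\label{s:onecurve}
The exponent $1/N$ in the next lemma is exactly what we can afford in \S\ref{s:maximal}.

\begin{lemma}\label{lem:onecurve}
Let $1/(2M)\leq|I|\leq1/M$, and let $G$ be a curve of degree $N\geq2k$ that is small on $I$. Then
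\[
\#\cS(I)\ll x^\epsilon\|G\|_I^{-1/N}.
\]
\end{lemma}

\begin{proof}
Let $(p,q)$ be the bidegree of $G$, and drop the subscript $I$ from the norm. If $pq=0$ then $G$ is an irreducible binary form of degree at least $2$, which has no primitive zeros. So assume that $p,q\geq1$.

\emph{Volumes modulo $G$.} Put $V_t=V(K-tp,L-tq)$ and $r_t=\dim V_t$. Let $T\leq L$ be the largest index with $V_T\neq0$. For $0\leq t\leq T$ let $W_t=V_t/GV_{t+1}$. By Gauss's lemma, the integral forms in $GV_{t+1}$ are the products of $G$ with the integral forms in $V_{t+1}$. The integral forms in $V_t$ project to a lattice in $W_t$, to which we give covolume $1$. Let $\beta_t$ be the volume of the unit ball of $V_t$, with $\beta_{T+1}=1$, and let $\gamma_t$ be the volume of its projection to $W_t$.

Every slice of the unit ball parallel to $GV_{t+1}$ has a translate inside $\{GP:\|GP\|\leq2\}$. By Lemma~\ref{lem:norm}(ii) this set has volume $O(\|G\|^{-r_{t+1}}\beta_{t+1})$. Hence $\beta_t\ll\gamma_t\|G\|^{-r_{t+1}}\beta_{t+1}$, and Lemma~\ref{lem:volume} gives
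\[
x\ll\beta_0\ll\prod_{t=0}^T\gamma_t\|G\|^{-r_{t+1}}.
\]
We may therefore fix $t$ with $\gamma_t\gg x^{1/(L+1)}\|G\|^{r_{t+1}}$.

Let $m=\dim W_t$, and let $P_1,\dots,P_m\in V_t$ be integral forms projecting to a basis of the lattice in $W_t$. Points $\z_1,\dots,\z_m\in\cS(I)$ are zeros of $G$, so evaluation at them is a linear map $W_t\to\R^m$. By Lemma~\ref{lem:norm}(i) it sends the projected unit ball into a cube of side $O(1)$. Thus
\begin{equation}\label{eq:det}
\det\big(P_i(\z_j)\big)\ll\gamma_t^{-1}\ll x^{-1/(L+1)}\|G\|^{-r_{t+1}}.
\end{equation}

\emph{A dimension count.} We claim that
\begin{equation}\label{eq:dim}
\tfrac12m(m-1)\geq Nr_{t+1}.
\end{equation}
This is trivial for $t=T$. For $t<T$ put $X=K+1-(t+1)p$ and $Y=L+1-(t+1)q$. These are positive, $r_{t+1}=XY$ and $m=qX+pY+pq$. We have the identity
\[
k(qX+pY)^2-N^2XY=(X-kY)(kq^2X-p^2Y).
\]
By~\eqref{eq:KL} the first factor on the right is $(t+1)(kq-p)$. The second equals $kq^2(X-kY)+(k^2q^2-p^2)Y$, and so has the same sign. Therefore
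\[
m(m-1)\geq(qX+pY)^2\geq\frac{N^2}{k}XY\geq2Nr_{t+1}.
\]

\emph{Reduction modulo a prime.} Put $R=x^\epsilon\|G\|^{-1/N}$, so that $R\geq x^\epsilon$. By B\'ezout's theorem, all four partial derivatives of $G$ vanish at only $O(1)$ points of $\cS(I)$. At any other point some partial derivative is a non-zero integer, of modulus at most $x^{O(1)}$ by Lemma~\ref{lem:norm}(iv). Such an integer has $O(1)$ prime factors exceeding $x^\epsilon$. By Bertrand's postulate there is thus a set of $O(1)$ primes, all between $R$ and $O(R)$, such that each of these points is a non-singular point of $G$ modulo at least one of them.

Fix one of these primes $\ell$. Since $G$ is non-zero modulo $\ell$, it has $O(\ell)$ zeros in $\PP^1(\mathbb F_\ell)\times\PP^1(\mathbb F_\ell)$. It suffices to show that $O(1)$ points of $\cS(I)$ reduce to any given non-singular zero.

Let $\z_1,\dots,\z_m$ be such points. In each of the pairs $(d,e)$ and $(a,b)$ divide by a coordinate that is an $\ell$-adic unit on this residue class. This gives affine coordinates $y,y'\in\Z_\ell$. By Euler's identity one of the two affine partial derivatives of $G$ is a unit, say the one with respect to $y'$. By Hensel's lemma, $y'$ is then given, at all zeros of $G$ in the class, by one power series in $y-y_1$ with coefficients in $\Z_\ell$. Hence
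\[
P_i(\z_j)=u_j\sum_{\nu\geq0}c_{i\nu}(y_j-y_1)^\nu,\qquad u_j\in\Z_\ell^\times,\quad c_{i\nu}\in\Z_\ell,\quad \ell\mid y_j-y_1.
\]
When the determinant is expanded by rows, only terms with $m$ distinct exponents $\nu$ survive. So the integer $\det(P_i(\z_j))$ is divisible by $\ell^{m(m-1)/2}$, which is at least $\|G\|^{-r_{t+1}}$ by~\eqref{eq:dim}. Comparing with~\eqref{eq:det}, we see that the determinant vanishes.

This holds for every choice of $m$ points in the class. Hence a non-trivial rational combination of $P_1,\dots,P_m$ vanishes at all points of $\cS(I)$ in the class. That combination is not divisible by $G$, and B\'ezout's theorem completes the proof.
\end{proof}

\subsection{Maximal intervals}\label{s:maximal}
Bisect $[-2,2]$ repeatedly, stopping when the pieces first have length at most $1/M$. We call the final pieces \emph{basic}, and all the intervals met in the process \emph{dyadic}. There are at most $8M$ basic intervals. We need the following inequality of Remez type.

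\begin{lemma}\label{lem:remez}
Let $G$ be a curve of degree $N$ and of bidegree at most $(K,L)$. Let $J$ be a dyadic interval made up of $H$ basic intervals $I$. Then
\[
\sum_{I\subset J}\big(\|G\|_J/\|G\|_I\big)^{1/N}\ll H\log(2H).
\]
\end{lemma}

\begin{proof}
Choose $v_0\in[0,h/x]$ such that $f(s)=G^\flat(s,v_0)$ satisfies $\max_J|f|=\|G\|_J$. Write $f=c\prod_j(s-\rho_j)$, with at most $N$ complex roots $\rho_j$, and put $\Delta_j(I)=\max_{s\in I}|s-\rho_j|$. As in Lemma~\ref{lem:norm}(ii),
\[
\|G\|_I\geq\max_I|f|\gg|c|\prod_j\Delta_j(I),
\qquad\text{while}\qquad
\|G\|_J\leq|c|\prod_j\big(\Delta_j(I)+|J|\big).
\]
The inequality of arithmetic and geometric means now gives
\[
\big(\|G\|_J/\|G\|_I\big)^{1/N}\ll1+\sum_j\frac{|J|}{\Delta_j(I)}.
\]
We have $\Delta_j(I)\geq|I|/2$, and for every $u\geq1$ only $O(u)$ basic intervals satisfy $\Delta_j(I)\leq u|I|$. Hence $\sum_{I\subset J}|J|/\Delta_j(I)\ll H\log(2H)$ for each $j$.
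\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cover}]
Call a dyadic interval \emph{covered} if some curve is small on it. Every basic interval is covered, by Corollary~\ref{cor:exists}. The maximal covered intervals $J$ therefore tile $[-2,2]$, and there are at most $8M$ of them. For each $J$ choose a curve $G_J$ that is small on $J$. It contains $\cS(J)$, and its coefficients are at most $x^{O(1)}$ by Lemma~\ref{lem:norm}(iv). The $G_J$ of degree less than $2k$ are the curves in the statement.

Suppose instead that $G_J$ has degree $N\geq2k$. We have
\begin{equation}\label{eq:max}
\|G_J\|_J\gg1.
\end{equation}
For $J=[-2,2]$ this is Lemma~\ref{lem:norm}(v). Otherwise, by maximality, $G_J$ is not small on the dyadic interval of which $J$ is a half, and~\eqref{eq:max} follows from Lemma~\ref{lem:norm}(iii). Now $G_J$ is small on every basic interval $I\subset J$. Lemma~\ref{lem:onecurve}, the bound~\eqref{eq:max} and Lemma~\ref{lem:remez} give
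\[
\#\cS(J)\ll x^\epsilon\sum_{I\subset J}\|G_J\|_I^{-1/N}\ll x^\epsilon M|J|\log x.
\]
The lengths $|J|$ add up to at most $4$, so these intervals account for $O(Mx^{2\epsilon})$ points of $\cS$.
\end{proof}

\section{Convergence of the diffraction intensity}\label{s:diff}

\begin{proof}[Proof of Corollary~\ref{cor:diff}]
The measure $\nu_k$ is the Fourier transform of the autocorrelation~\cite{BMP}, so its Fourier coefficients are $\eta_k(h)=\eta_k(-h)$. Opening the square, the difference between the two integrals in the corollary is
\[
\sum_{h\in\Z}\widehat f(h)\Big(\frac1x\sum_{n\leq x-|h|}\mu_k(n)\mu_k(n+|h|)-\eta_k(h)\Big).
\]
The bracket is $O(1)$ for $|h|>x$. For $|h|\leq x$ it is
\[
\ll(1+|h|)^{1/k}x^{\omega_k-1+\epsilon}+|h|/x,
\]
by Theorem~\ref{thm:main} and the elementary bound $R_k(x,0)\ll x^{1/k}$. Since $\widehat f(h)\ll_f(1+|h|)^{-2}$, the sum is $O_f(x^{\omega_k-1+\epsilon}+x^{-1}\log x)$.
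\end{proof}

\section{Power-free values of $n^2+1$}\label{s:quad}

\begin{proof}[Proof of Theorem~\ref{thm:quad}]
We have $\mu_k(n^2+1)=\sum_{m^k\mid n^2+1}\mu(m)$. The congruence $n^2+1\equiv0\pmod{\ell^k}$ has two solutions if $\ell\equiv1\pmod4$, and none otherwise. Hence the terms with $m\leq x^{1/k}$ give the main term, with an error $O(x^{1/k+\epsilon})$.

Now let $m>x^{1/k}$ be square-free, with $m^k\mid n^2+1$ and $n\leq x$. Every prime $\ell\mid m$ splits in $\Z[\ii]$. Exactly one of its two prime factors divides $n+\ii$, and it does so at least to the power $k$. Thus
\[
n+\ii=(a+\ii b)(d+\ii e)^k,\qquad d^2+e^2=m,
\]
and after multiplying $d+\ii e$ by a unit we may assume that $|d|\leq e$. Then $2e^2\geq m>n^{1/k}$. The resulting points $\z$, which determine $(n,m)$, lie in $O((\log x)^2)$ sets as in Case~II, with parameters $1\leq x'\leq x$ and $D$ satisfying $8D^2>x'^{1/k}$. By Proposition~\ref{prop:count} they number $O(x^{\omega_k+2\epsilon})$, and we rename $\epsilon$.
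\end{proof}

\end{document}
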